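\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp Liouville theorems]{A Jensen inequality and sharp Liouville theorems\\ for the heterogeneous distortion inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kangasniemi and Onninen proved that an entire solution of $|Df|^n\le KJ_f+\sigma^n|f|^n$ which tends to $0$ at infinity vanishes identically if $\sigma\in L^{n-\eps}\cap L^{n+\eps}$. Kangasniemi and Zhu extended this to bounded solutions with $\liminf_{x\to\infty}|f|=0$. For $\sigma\in L^n_\loc$ we determine exactly which rearrangement classes of $\sigma$ admit each of these theorems. The first needs no higher integrability, and the answer for the second is the Lorentz space $L^{n,1}$. Boundedness can be relaxed to the sharp growth condition $f=o(|x|^{1/K})$. The first theorem also holds for $\sigma\in L^p\cap L^n_\loc$ with a single exponent $p<n$, in a range that is sharp in the plane up to its endpoint. These results follow from a local inequality of Jensen type for $\log|f|$.
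\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $K\ge 1$, let $\Omega\subset\R^n$ be a domain, and let $0\le\sigma\in L^n_\loc(\Omega)$. A \emph{solution} is a map $f\in W^{1,n}_\loc(\Omega,\R^n)$ such that
\begin{equation}\label{HD}
|Df|^n\le KJ_f+\sigma^n|f|^n\qquad\text{a.e.},
\end{equation}
where $|Df|$ is the operator norm. It is \emph{entire} if $\Omega=\R^n$. Solutions need not be continuous, so limits and growth conditions are understood outside a null set. We consider two Liouville properties of the pair $(K,\sigma)$.
\begin{itemize}
\item[(L)] Every entire solution with $\lim_{x\to\infty}f(x)=0$ vanishes identically.
\item[(L$'$)] Every bounded entire solution with $\liminf_{x\to\infty}|f(x)|=0$ vanishes identically.
\end{itemize}

\subsection*{Known results}
Suppose that
\begin{equation}\label{old}
\sigma\in L^{n-\eps}(\R^n)\cap L^{n+\eps}(\R^n)\quad\text{for some }\eps>0 .
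\end{equation}
Astala, Iwaniec and Martin \cite[Section 8.5]{AIM} proved (L) for $n=2$, showed that $\sigma\in L^2$ is not enough, and asked about higher dimensions. Kangasniemi and Onninen proved (L) for all $n$ in \cite{KO} and its corrigendum \cite[Theorem 1.3]{KOc}. The strongest version known to us is due to Kangasniemi and Zhu \cite[Theorems 1.7 and 1.8]{KZ}: still under \eqref{old}, bounded solutions have a limit at infinity, and (L$'$) holds.

A related result is that a bounded entire solution $f\not\equiv0$ has no zeros if $\sigma\in L^n\cap L^{n+\eps}_\loc$ \cite[Theorem 1.2]{KO}. Kangasniemi, Onninen and Zhu \cite{KOZ} extended it to variable $K$. These hypotheses do not imply (L).

\subsection*{New results}
Write $\av hB$ for the mean of $h$ over $B$, and $B_r=B(0,r)$. Let $c_n\in(0,1]$ be the dimensional constant of Lemma \ref{logbound}, and put
\[
p_0=\frac{2K}{K+1}\quad(n=2),\qquad p_0=n-\frac{c_n}K\quad(n\ge3).
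\]
Fix $p\in(p_0,n)$. Unless stated otherwise, constants $C$ depend only on $n,K,p$, and constants $C_n$ only on $n$. Define
\[
P(x;r,R)=\int_r^R\av{\sigma^p}{B(x,t)}^{1/p}\,dt,
\qquad \Log y=\Big(\log|y|,\frac y{|y|}\Big)\in\R\times\mathbb S^{n-1}\subset\R^{n+1}.
\]

\begin{main}\label{A}
There is $\alpha=\alpha(n,K,p)>0$ with the following property. Let $\sigma\in L^n_\loc(\R^n)$ satisfy $P(0;1,\infty)<\infty$. Let $f\not\equiv0$ be an entire solution, and assume that either
\begin{enumerate}
\item[(a)] $f(x)=O(|x|^\alpha)$ as $x\to\infty$, or
\item[(b)] $\sigma\in L^n(\R^n)$ and $f(x)=o(|x|^{1/K})$ as $x\to\infty$.
\end{enumerate}
Then there is $y\in\R^n\setminus\{0\}$ such that $\av{|\Log f-\Log y|}{B_R}\to0$ as $R\to\infty$, and
\begin{equation}\label{pointwise}
|\Log f(x)-\Log y|\le C\,P(x;0,\infty)\qquad\text{for a.e. }x .
\end{equation}
In particular, \textup{(L)} holds.
\end{main}

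Let $\sigma^*$ be the decreasing rearrangement of $\sigma$, and let $\|\sigma\|_{n,1}=\int_0^\infty\sigma^*(t)t^{1/n-1}dt$. The Lorentz space $L^{n,1}(\R^n)$ strictly contains the class \eqref{old}.

\begin{main}\label{B}
\textup{(i)} Let $\sigma\in L^{n,1}(\R^n)$, and let $f\not\equiv0$ be an entire solution with $f(x)=o(|x|^{1/K})$. Then $f$ is continuous, has a finite nonzero limit at infinity, and
\[
\sup|f|\le\exp\big(C(n,K)\|\sigma\|_{n,1}\big)\,\inf|f| .
\]

\textup{(ii)} Let $\varphi\colon(0,\infty)\to[0,\infty)$ be nonincreasing, with $\int_0^1\varphi^n<\infty$. For every $K\geq 1$,
\begin{align*}
\textup{(L)}\text{ holds for all $\sigma$ with }\sigma^*\le\varphi&\iff\int_1^\infty\varphi(t)\,t^{1/n-1}dt<\infty,\\
\textup{(L$'$)}\text{ holds for all $\sigma$ with }\sigma^*\le\varphi&\iff\int_0^\infty\varphi(t)\,t^{1/n-1}dt<\infty .
\end{align*}
\end{main}

Thus (L) holds for $\sigma\in L^{n-\eps}\cap L^n$, although solutions may then be discontinuous. Global $L^n$-integrability can be dropped as well.

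\begin{main}\label{C}
If $p_0<q<n$, then \textup{(L)} holds for every $\sigma\in L^q(\R^n)\cap L^n_\loc(\R^n)$. If $0<q<nK/(K+1)$ or $q\ge n$, then \textup{(L)} fails for some $\sigma\in L^q(\R^n)\cap L^\infty_\loc(\R^n)$.
\end{main}

So the lower critical exponent is exactly $2K/(K+1)$ in the plane. For $n\ge3$ its distance from $n$ is $1/K$ up to dimensional factors. We do not determine its exact value for $n\ge3$, nor what happens at the planar endpoint.

The quasiconformal map $x|x|^{1/K-1}$ shows that $o(|x|^{1/K})$ cannot be replaced by $O(|x|^{1/K})$. The standing assumption $\sigma\in L^n_\loc$ cannot be replaced by weak $L^n$. Indeed, if $x\mapsto\bar x$ is a linear reflection, then $f(x)=\bar x/\max(1,|x|^2)$ satisfies \eqref{HD} with $\sigma=(K+1)^{1/n}|x|^{-1}\mathbf 1_{B_1}$.

The positive results rest on the following local inequality. For holomorphic functions it is a form of Jensen's inequality, with the integral on the left controlling the counting function of the zeros.

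\begin{main}\label{D}
Let $f\not\equiv0$ be a solution in $\Omega\supset\overline{B_{4R}}$, let $0<r\le R$, and put $u=\log|f|$. Then
\[
\av{|u|}{B_R}+\int_r^R\Big\langle\frac{|Df|^{n-1}}{|f|^{n-1}}\Big\rangle_{B_t}^{\frac1{n-1}}dt
\le C\Big(\av{u^+}{B_{2R}}+\av{u^-}{B_r}+P(0;r,4R)\Big).
\]
\end{main}

This also limits the rate of decay when (L) fails. For example, if $\sigma$ is bounded, a nonzero entire solution cannot be $O(e^{-a|x|})$ with $a>C\|\sigma\|_\infty$. The map $e^{-|x|}\mathbf e_1$ shows that this is sharp up to the value of $C$.

\subsection*{Method}
We prove by compactness that a certain upper mean of $\log|f|$ is almost increasing in the radius, with an increment that controls $|Df|/|f|$ (Proposition \ref{step}). We then sum over scales, in the spirit of the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM}. The difficulty is that $\sigma$ is small only below the natural exponent, while the zeros of $f$ produce measure data.

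The map $\Log f$ comes from \cite{KO}. Lipschitz truncation below the natural exponent goes back to Lewis \cite{Le}, and was used for distortion inequalities in \cite{FZ,KOc}. We write measures as divergences as in \cite{GIS}. The planar range uses the Bers--Vekua similarity principle together with \cite{AIS}. The counterexample for small $q$ adapts the packing construction for weakly quasiregular maps in \cite{IM}.

\section{The logarithm of a solution}

Let $f\not\equiv0$ be a solution in $\Omega$. Put
\[
u=\log|f|,\qquad g=\frac{|Df|}{|f|},\qquad V=\frac{\adj(Df)\,f}{|f|^n},
\]
with $g=0$ and $V=0$ where $f=0$. On $\{f\ne0\}$ we have $V\cdot\nabla u=J_f/|f|^n$, and hence
\begin{equation}\label{sys}
|\nabla u|\le g,\qquad |V|\le g^{n-1},\qquad g^n\le K\,V\cdot\nabla u+\sigma^n .
\end{equation}

For smooth $Y\colon\R^n\to\R^n$ with $Y$ and $DY$ bounded, Piola's identity and approximation in $W^{1,n}_\loc$ give $\dv(\adj(Df)Y(f))=(\dv Y)(f)J_f$. The choice $Y(y)=\psi(\log|y|)\,y/|y|^n$ gives
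\begin{equation}\label{piola}
\dv(\psi(u)V)=\psi'(u)\,V\cdot\nabla u
\end{equation}
for smooth $\psi$ that vanish near $-\infty$ and are constant near $+\infty$. By mollification, \eqref{piola} also holds for continuous, piecewise $C^1$ functions of this kind, because $\nabla u=0$ a.e.\ on each level set of $u$. Let $\omega$ be the area of $\mathbb S^{n-1}$.

\begin{lem}\label{basic}
We have $f\ne0$ a.e. For every $q\in[1,n)$ we have $\Log f\in W^{1,q}_\loc$, with $|D\Log f|=g$. The distribution $\mu=\dv V$ is a nonnegative measure. For a.e.\ $t$ with $\overline{B_t}\subset\Omega$,
\begin{equation}\label{flux}
\mu(B_t)\in\omega\mathbb Z\qquad\text{and}\qquad\mu(B_t)\le\int_{\partial B_t}g^{n-1}.
\end{equation}
\end{lem}

\begin{proof}
We begin with a standard double-logarithmic estimate (compare \cite{MV}). Let $v=1+u^-$, $T>1$ and $0\le\eta\in C_c^\infty(\Omega)$. Test \eqref{piola} with $\eta^n$, taking $\psi(u)=(v^{1-n}-T^{1-n})^+$. By \eqref{sys},
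\[
\int_{\{1<v<T\}}\eta^n\frac{g^n}{v^n}\le\frac{nK}{n-1}\int_{\{v<T\}}|\nabla\eta|\Big(\frac{\eta g}v\Big)^{n-1}+\int\eta^n\sigma^n .
\]
These integrals are finite, and $g\le|Df|$ on $\{v=1\}$. Young's inequality gives
\[
\int_{\{v<T\}}\eta^n\frac{g^n}{v^n}\le C\int\big(|\nabla\eta|^n+\eta^n\sigma^n+\eta^n|Df|^n\big).
\]
So the gradients of $\log\min(v,T)$ are bounded in $L^n_\loc$, uniformly in $T$. These functions are uniformly bounded on a set of positive measure, and $\Omega$ is connected. Poincar\'e's inequality therefore gives $\log v\in W^{1,n}_\loc$. Hence $f\neq0$ a.e., and Trudinger's inequality gives $v\in L^s_\loc$ for all $s<\infty$. It follows that $g=(g/v)v\in L^q_\loc$ for all $q<n$. Letting $\delta\to0$ in $\log\max(|f|,\delta)$ and $f/\max(|f|,\delta)$ proves the claim about $\Log f$.

Next take $\psi_T(t)=\min(1,(1+t/T)^+)$. For $0\le\zeta\in C_c^\infty(\Omega)$,
\[
-\int\psi_T(u)V\cdot\nabla\zeta=\frac1T\int_{\{-T<u<0\}}\zeta\,V\cdot\nabla u\ge-\frac1{KT}\int\zeta\sigma^n .
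\]
Since $V\in L^1_\loc$, letting $T\to\infty$ gives $\mu\ge0$.

Radial test functions show that $\mu(B_t)$ is the flux of $V$ through $\partial B_t$ for a.e.\ $t$. This gives the inequality in \eqref{flux}. For a.e.\ $t$, the map $f/|f|\colon\partial B_t\to\mathbb S^{n-1}$ is in $W^{1,q}$ with $q>n-1$, and its Jacobian is the normal component of $V$. The flux is therefore $\omega$ times the degree of this map.
\end{proof}

Call $(u,V,g,\sigma)$ a \emph{system} on an open set if $u\in W^{1,1}_\loc$, $g\in L^q_\loc$ for all $q<n$, $\sigma\geq0$, \eqref{sys} holds a.e., and $\dv V\ge0$. By Lemma \ref{basic}, each nonzero solution gives a system. The class of systems is preserved by adding a constant to $u$, by translations and dilations of $\R^n$, and by
\[
(u,V,g,\sigma)\mapsto(au,a^{n-1}V,ag,a\sigma),\qquad a>0 .
\]
If $\dv V=0$, then $(-u,-V,g,\sigma)$ is also a system, which we call the \emph{reversed} system. Since $|V\cdot\nabla u|\le g^n$, we may always decrease $\sigma$ so that
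\begin{equation}\label{wlog}
\sigma^n\le(K+1)g^n .
\end{equation}

For a ball $B$ of radius $\rho$, write $aB$ for the concentric ball of radius $a\rho$, and put
\[
G(B)=\rho\,\av{g^{n-1}}B^{1/(n-1)},\qquad S(B)=\rho\,\av{\sigma^p}B^{1/p},\qquad I(x;r,R)=\int_r^RG(B(x,t))\frac{dt}t .
\]
If $B'\subset B$ have comparable radii, then $G(B')\le CG(B)$ and $S(B')\le CS(B)$. In particular,
\begin{equation}\label{onescale}
G(B(x,t))\le CI(x;t,2t),\qquad S(B(x,t))\le CP(x;t,2t).
\end{equation}
If $|Dh|\le g$, then for such $B'\subset B$ and for $r\le R$, Poincar\'e's inequality and telescoping give
\begin{equation}\label{tele}
\av{|h-\av h{B'}|}B\le CG(B),\qquad|\av h{B(x,r)}-\av h{B(x,R)}|\le CI(x;r,2R).
\end{equation}

\section{Compactness below the natural exponent}

Let $B$ be a ball and $0\le H\in L^{n-1}(B)$, extended by zero. The function
\[
\Psi_H(\lambda)=\int H^{n-1}\min(H,\lambda)
\]
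is nondecreasing and Lipschitz, with right derivative $\Psi_H'(\lambda)=\int_{\{H>\lambda\}}H^{n-1}$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, and put $U_\lambda=B\cap\{\mathcal MH>2\lambda\}$. Then $H\le2\lambda$ a.e.\ outside $U_\lambda$. The weak type estimate $\lambda|U_\lambda|\le C_n\int_{\{H>\lambda\}}H$ gives
\begin{equation}\label{bad}
\lambda^{n-1}|U_\lambda|+\int_{U_\lambda}H^{n-1}\le C_n\Psi_H'(\lambda),\qquad
\Psi_H(\lambda)\le\int_{B\setminus U_\lambda}H^n+C_n\lambda\Psi'_H(\lambda).
\end{equation}

We use the standard Lipschitz truncation; see for instance \cite{DMS}. \emph{If $w\in W^{1,1}_0(B)$ and $|\nabla w|\le H$, there is a $C_n\lambda$-Lipschitz function $w_\lambda$, vanishing outside $B$, with $w_\lambda=w$ and $\nabla w_\lambda=\nabla w$ a.e.\ in $B\setminus U_\lambda$.} If $w\ge0$, we may assume $w_\lambda\ge0$ by taking the positive part.

\begin{lem}\label{logbound}
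There is $c_n\in(0,1]$ with the following property. If $n-c_n/K<p<n$, then every system on $B_4$ with $G(B_4)\le1$ satisfies
\[
\int_{B_3}g^{n-1}\min(g,\lambda)\le C\big(\log\lambda+\lambda^{n-p}S(B_4)^p\big)\qquad(\lambda\ge2).
\]
\end{lem}

\begin{proof}
Assume \eqref{wlog} and $\av u{B_4}=0$. The Sobolev--Poincar\'e inequality gives $\|u\|_{L^n(B_4)}\le C$. Fix $\eta\in C_c^\infty(B_4)$ with $0\le\eta\le1$ and $\eta=1$ on $B_3$. Since $\dv V\ge0$, the distribution $\dv(\eta^{n-1}V)$ is a measure of total variation at most $2\int|V||\nabla\eta^{n-1}|\le C$. Let $F$ be the gradient of its Newtonian potential, so that $Z=\eta^{n-1}V-F$ is divergence free. By the weak type estimate for Riesz potentials,
\begin{equation}\label{weakF}
\big|\{|F|^{1/(n-1)}>t\}\big|\le Ct^{-n}\qquad(t>0).
\end{equation}
On $B_4$ put
\[
w=\eta u,\qquad\tau=\eta\sigma+|u||\nabla\eta|+|F|^{1/(n-1)},\qquad H=\eta g+\tau .
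\]
Then $H\in L^q$ for all $q<n$, $|\nabla w|\le H$, and $|Z|\le H^{n-1}$. Moreover,
\[
\eta^nV\cdot\nabla u=Z\cdot\nabla w+F\cdot\nabla w-\eta^{n-1}uV\cdot\nabla\eta\le Z\cdot\nabla w+2\tau H^{n-1}.
\]
Combining this with $H^n\le(\eta g)^n+n\tau H^{n-1}$, \eqref{sys} and Young's inequality, we get
\[
H^n\le2K\,Z\cdot\nabla w+C\tau^n .
\]
Integrate this over $B_4\setminus U_\lambda$. Since $\int Z\cdot\nabla w_\lambda=0$, we have
\[
\int_{B_4\setminus U_\lambda}Z\cdot\nabla w\le C_n\lambda\int_{U_\lambda}H^{n-1}.
\]
By \eqref{bad} there is thus a dimensional constant $A_n\ge1$ such that, for $\lambda\ge2$,
\[
\Psi_H(\lambda)-A_nK\lambda\Psi_H'(\lambda)\le C\int_{B_4}\min(\tau,2\lambda)^n\le C\big(\log\lambda+\lambda^{n-p}S(B_4)^p\big).
\]
The last step uses \eqref{weakF} and $\|u\|_{L^n(B_4)}\le C$.

Put $c_n=1/A_n$ and $\delta=c_n/K$, so that $\delta>n-p$. Then
\[
-(\lambda^{-\delta}\Psi_H)'\le C\lambda^{-\delta-1}\big(\log\lambda+\lambda^{n-p}S(B_4)^p\big).
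\]
Also $\lambda^{-\delta}\Psi_H(\lambda)\to0$ as $\lambda\to\infty$, since $\Psi_H(\lambda)\le\lambda^{n-q}\int H^q$ for all $q\in(n-1,n)$. Integrating from $\lambda$ to $\infty$ and using $g\le H$ on $B_3$ proves the lemma.
\end{proof}

The term $\log\lambda$ is needed, as $f(x)=x$ shows. The next lemma shows that it has no effect on the superlevel sets of a limit function.

\begin{lem}\label{compact}
Let $n-c_n/K<p<n$. Let $(u_j,V_j,g_j,\sigma_j)$ be systems on $B_4$ with $G_j(B_4)\le1$, $\av{u_j}{B_4}=0$ and $s_j:=S_j(B_4)\to0$. Then, along a subsequence, $u_j\to u$ in $L^n(B_3)$ and $g_j^{n-1}\rightharpoonup g^{n-1}$ in $L^1(B_3)$, where $u\in W^{1,1}(B_3)$ and $|\nabla u|\le g$. Moreover,
\begin{equation}\label{cacc}
\int_{\{u>k\}}\eta^n\psi'(u)g^n\le C(n,K)\int_{\{u>k\}}|\nabla\eta|^n\frac{\psi(u)^n}{\psi'(u)^{n-1}}
\end{equation}
whenever $k\in\R$, $0\le\eta\in C_c^\infty(B_3)$, and $\psi\in C^1[k,\infty)$ satisfies $\psi(k)=0$ and $0<\inf\psi'\le\sup\psi'<\infty$.
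\end{lem}

\begin{proof}
Assume \eqref{wlog}, and fix $q\in(n-1,p)$. By Lemma \ref{logbound}, the $g_j$ are bounded in weak $L^p(B_3)$, hence in $L^q(B_3)$. Since $W^{1,q}(B_3)$ embeds compactly in $L^n(B_3)$, we may assume that $u_j\to u$ weakly in $W^{1,q}$, strongly in $L^n$ and a.e., and that $g_j^{n-1}\rightharpoonup g^{n-1}$ in $L^{q/(n-1)}$. Lower semicontinuity on measurable subsets gives $|\nabla u|\le g$.

\emph{Step 1: a truncated estimate.} Fix $k,\eta,\psi$, and let $\beta$ be the integral on the right of \eqref{cacc}. In the rest of this proof $C=C(n,K)$, while $C_*$ denotes constants independent of $j$ and of the parameters $\lambda,\Lambda,N$ below. On $\{u_j>k\}$ put
\[
w_j=\eta^n\psi(u_j),\quad h_j=\eta\,\psi'(u_j)^{\frac1n}g_j,\quad b_j=|\nabla\eta|\,\psi(u_j)\psi'(u_j)^{\frac{1-n}n},\quad H_j=h_j+b_j,
\]
and let these functions vanish elsewhere. Then $\int b_j^n\to\beta$ and $|\nabla w_j|\le C_*H_j$. By \eqref{sys} and \eqref{wlog},
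\[
h_j^n\le KV_j\cdot\nabla w_j+nKh_j^{n-1}b_j+C_*\min(\sigma_j,H_j)^n .
\]
Since $H_j^n\le h_j^n+nb_jH_j^{n-1}$, Young's inequality gives
\begin{equation}\label{ptw}
H_j^n\le2KV_j\cdot\nabla w_j+Cb_j^n+C_*\min(\sigma_j,H_j)^n .
\end{equation}

We work on the ball $B_3$ and write $\Theta_j=\Psi_{H_j}$ and $\Psi_j=\Psi_{g_j}$. Let $U=U_\lambda$ be the set associated with $H_j$. Let $w_{j,\lambda}\ge0$ be the corresponding truncation of $w_j$, which is $C_*\lambda$-Lipschitz. Since $\dv V_j\ge0$, we have $\int V_j\cdot\nabla w_{j,\lambda}\le0$. Hence, for every $N\ge1$,
\[
\int_{B_3\setminus U}V_j\cdot\nabla w_j\le C_*\lambda\int_Ug_j^{n-1}\le C_*\lambda\big((N\lambda)^{n-1}|U|+\Psi_j'(N\lambda)\big).
\]
Integrating \eqref{ptw} over $B_3\setminus U$ and using \eqref{bad}, we obtain
\begin{equation}\label{theta}
\Theta_j(\lambda)\le C\int b_j^n+C_*\big(\lambda^{n-p}s_j^p+N^{n-1}\lambda\Theta_j'(\lambda)+\lambda\Psi_j'(N\lambda)\big).
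\end{equation}

\emph{Step 2: averaging in $\lambda$.} The $\Theta_j$ are uniformly Lipschitz and vanish at $0$. A further subsequence therefore converges locally uniformly to a nondecreasing function $\Theta$. From $H_j\le C_*g_j+b_j$ we get $\Theta_j\le C_*(\Psi_j+1)$. Lemma \ref{logbound} then gives $\Theta(\lambda)\le C_*\log\lambda$ for $\lambda\ge2$.

Integrate \eqref{theta} against $d\lambda/\lambda$ over $[1,\Lambda]$, where $\Lambda\ge2$, and let $j\to\infty$. The last term integrates to at most $\Psi_j(N\Lambda)/N$, so Lemma \ref{logbound} yields
\[
\frac1{\log\Lambda}\int_1^\Lambda\Theta(\lambda)\frac{d\lambda}\lambda\le C\beta+C_*N^{n-1}\frac{\Theta(\Lambda)}{\log\Lambda}+\frac{C_*}N\,\frac{\log(N\Lambda)}{\log\Lambda}.
\]
As $\Lambda\to\infty$, the left side tends to $\Theta(\infty)\in[0,\infty]$. For $N=1$ the right side stays bounded, so $\Theta(\infty)<\infty$. Consequently, for each fixed $N$, the middle term tends to $0$, and $\Theta(\infty)\le C\beta+C_*/N$. Thus $\Theta(\infty)\le C\beta$.

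\emph{Step 3: passing to the limit.} Let $h=\eta\psi'(u)^{1/n}g$ on $\{u>k\}$. Let $\zeta\ge0$ be bounded, measurable and zero outside this set. Splitting according to whether $H_j\le\lambda$, we get
\[
\int\zeta h_j^{n-1}\le\|\zeta\|_n\,\Theta_j(\lambda)^{\frac{n-1}n}+\|\zeta\|_\infty\frac{\Theta_j(\lambda)}\lambda .
\]
The left side tends to $\int\zeta h^{n-1}$, because the coefficient of $g_j^{n-1}$ converges boundedly a.e. Let $j\to\infty$ and then $\lambda\to\infty$. Duality gives $\int_{\{u>k\}}h^n\le\Theta(\infty)\le C\beta$.
\end{proof}

\section{An almost monotone mean}

Let $(u,g)$ be a limit as in Lemma \ref{compact}. With $\psi(t)=t-k$, inequality \eqref{cacc} gives
\[
\int\eta^n|\nabla(u-k)^+|^n\le C(n,K)\int|\nabla\eta|^n\big((u-k)^+\big)^n\qquad\text{for all }k\text{ and }\eta .
\]
By De Giorgi's local boundedness theorem \cite[Chapter 7]{Gi}, applied to $(u-k)^+$, these inequalities imply
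\begin{equation}\label{DG}
\esssup_Bu\le k+L\av{(u-k)^+}{2B}\qquad(k\in\R,\ \overline{2B}\subset B_3)
\end{equation}
with a constant $L=L(n,K)\ge1$.

Fix this $L$. For any integrable function $u$ on a ball $B$, define
\[
M(B)=\inf_{k\in\R}\big\{k+L\av{(u-k)^+}B\big\}.
\]
(This is the tail mean in the form used by Rockafellar and Uryasev \cite{RU}.) The quantity $M(B)$ commutes with adding constants to $u$. It changes by at most $L\av{|u-\tilde u|}B$ when $u$ is replaced by $\tilde u$. It also satisfies
\begin{equation}\label{Mprop}
\av uB\le M(B)\le\min\big\{\esssup_Bu,\ L\av{u^+}B\big\}.
\end{equation}

\begin{lem}\label{limit}
There is $C_0=C_0(n,K)$ such that every limit $(u,g)$ in Lemma \ref{compact} satisfies
\[
G(B_{1/2})\le C_0\big(M(B_2)-M(B_{1/4})\big).
\]
\end{lem}

\begin{proof}
By \eqref{DG}, $u\le M(B_2)$ a.e.\ on $B_1$. Fix $m>M(B_2)$ and put $v=m-u$. For $k<M(B_2)$, let $\psi(t)=(m-t)^{1-n}-(m-k)^{1-n}$ on $[k,M(B_2)]$, and continue $\psi$ by its tangent line. On that interval $\psi'=(n-1)(m-t)^{-n}$ and $\psi^n\le(\psi')^{n-1}$. Apply \eqref{cacc} with a cutoff $\eta$ supported in $B_1$, and let $k\to-\infty$. This gives
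\[
\int_{B_{1/2}}|\nabla\log v|^n\le\int_{B_{1/2}}(g/v)^n\le C .
\]
Put $a=\exp\av{\log v}{B_{1/2}}$. Trudinger's inequality gives $\av{(v/a)^{n(n-1)}+a/v}{B_{1/2}}\le C$. H\"older's inequality applied to $g=(g/v)v$ now gives $G(B_{1/2})\le Ca$.

For $\ell>0$, use \eqref{DG} with $k=m-\ell$. Since $(\ell-v)^+\le\ell^2/v$,
\[
M(B_{1/4})\le\esssup_{B_{1/4}}u\le m-\ell+C_1\ell^2/a,\qquad C_1=C_1(n,K).
\]
The choice $\ell=a/(2C_1)$ gives $a\le4C_1(m-M(B_{1/4}))$. Hence $G(B_{1/2})\le C(m-M(B_{1/4}))$, and we let $m\downarrow M(B_2)$.
\end{proof}

\begin{prop}\label{step}
Let $n-c_n/K<p<n$. For every $\eps>0$ there is $C_\eps=C_\eps(n,K,p)$ such that every system on a ball $B$ with $G(B)<\infty$ satisfies
\begin{equation}\label{onestep}
G(\tfrac18B)\le C_0\big(M(\tfrac12B)-M(\tfrac1{16}B)\big)+\eps\,G(B)+C_\eps S(B).
\end{equation}
\end{prop}

\begin{proof}
If $G(B)=0$, then $u$ is constant and \eqref{onestep} is trivial. Suppose that, for some $\eps>0$ and every $j$, there is a system violating \eqref{onestep} with $C_\eps=j$. By the invariances of systems we may assume $B=B_4$, $G_j(B_4)=1$ and $\av{u_j}{B_4}=0$. The terms involving $G_j$ and $M_j$ are then bounded, so $S_j(B_4)\le C/j$. These terms converge along the subsequence given by Lemma \ref{compact}. The limit satisfies
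\[
G(B_{1/2})\ge C_0\big(M(B_2)-M(B_{1/4})\big)+\eps,
\]
contrary to Lemma \ref{limit}.
\end{proof}

\begin{lem}\label{plane}
Let $p_0<p<n$, and let $f\not\equiv0$ be a solution in $\Omega$. Then its system satisfies \eqref{onestep} on all balls $B\Subset\Omega$. If $\mu=0$, so does the reversed system.
\end{lem}

\begin{proof}
For $n\ge3$ this is Proposition \ref{step}. Let $n=2$ and $\kappa=(K-1)/(K+1)$, so that $p_0=1+\kappa$. Inequality \eqref{HD} reads
\[
(K+1)\big(|f_z|+|f_{\bar z}|\big)\big(|f_{\bar z}|-\kappa|f_z|\big)\le\sigma^2|f|^2,
\]
which implies $|f_{\bar z}|\le\kappa|f_z|+\sigma|f|$. Thus $f_{\bar z}=\nu f_z+af$ on $B$, with measurable coefficients $|\nu|\le\kappa$ and $|a|\le\sigma$. Extend $\nu$ and $a$ by zero.

Let $\mathcal B$ be the Beurling transform. We use two facts from \cite{AIS} (see also \cite[Chapters 13 and 14]{AIM}), valid for $1+\kappa<q\le2$. First, $\mathrm{Id}-\nu\mathcal B$ is invertible on $L^q(\mathbb C)$, and its inverse has norm at most $C(\kappa,q)$. Second, every $W^{1,q}_\loc$ solution of $F_{\bar z}=\nu F_z$ is in $W^{1,2}_\loc$.

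The function $\xi=(\mathrm{Id}-\nu\mathcal B)^{-1}a\in L^2$ vanishes outside $B$. Hence $\xi\in L^p$, and $\|\xi\|_p\le C\|a\|_p$. Let $\theta$ be its Cauchy transform, normalized by $\av\theta B=0$. Then $\theta\in W^{1,2}_\loc$, $\theta_{\bar z}=\nu\theta_z+a$, and, with $\rho$ the radius of $B$,
\[
\av{|\theta|}B+\rho\av{|D\theta|}B\le CS(B).
\]
By Trudinger's inequality, $F=fe^{-\theta}$ lies in $W^{1,q}(B)$ for all $q<2$. It solves $F_{\bar z}=\nu F_z$, so it is a solution of \eqref{HD} with $\sigma=0$.

The identity $df/f=dF/F+d\theta$ shows that $|g_f-g_F|\le|D\theta|$ and that $V_f-V_F$ is the rotated gradient of $\operatorname{Im}\theta$. In particular $\dv V_F=\dv V_f$. Also $u_f-u_F=\operatorname{Re}\theta$. Apply Proposition \ref{step}, with any exponent admissible there, to the system of $F$, or to its reverse if $\mu=0$. Replacing $F$ by $f$ changes each $G$ and each $M$ in \eqref{onestep} by at most $CS(B)$. The lemma follows.
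\end{proof}

\section{Proof of Theorem \ref{D}}

We use only \eqref{onestep} and $|\nabla u|\le g$. Scale so that $2R=1$, and put
\[
W(B)=\av{|u|}B+G(B),\qquad X=\av{u^+}{B_1}+S(B_1).
\]

\emph{Step 1: a doubling estimate.} We claim that
\begin{equation}\label{doubling}
W(B_{1/2})\le C\big(\av{|u|}{B_{1/16}}+X\big).
\end{equation}
Let $Q$ be a ball of radius $\rho$ with $16Q\subset B_1$. Apply \eqref{onestep} to $16Q$, and use \eqref{Mprop} and $\av{|u|}{2Q}\le\av{|u|}Q+CG(2Q)$. This gives
\begin{equation}\label{local}
W(2Q)\le C\av{|u|}Q+C\eps\,G(16Q)+C_\eps\rho^{-n}X .
\end{equation}
For $x\in B_1$ put $d(x)=1-|x|$ and $Q_x=B(x,d(x)/100)$. For $\gamma\ge n$ let
\[
A=\sup_{x\in B_1}d(x)^\gamma W(Q_x).
\]
This is finite, because $u$ and $g^{n-1}$ are integrable on $B_1$.

If $|x|\le d(x)/100$, let $x'=0$. Otherwise let $x'$ be the point of the segment $[0,x]$ at distance $d(x)/100$ from $x$, so that $d(x')=1.01\,d(x)$. In both cases $Q_x\subset2Q_{x'}$ and $d(x)\le d(x')\le1.01\,d(x)$. The ball $16Q_{x'}\subset B_1$ is covered by $C_n$ balls $Q_z$ with $d(x)/2\le d(z)\le2d(x)$. Applying \eqref{local} to $Q_{x'}$, multiplying by $d(x)^\gamma$ and taking the supremum, we get
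\[
A\le C\big(1.01^{-\gamma}+2^\gamma\eps\big)A+C\av{|u|}{Q_0}+C_\eps X,
\]
with $C$ independent of $\gamma$ and $\eps$. Choose $\gamma$ large and then $\eps$ small, and absorb the first term. Covering $B_{1/2}$ by $C_n$ balls $Q_x$ with $|x|\le1/2$ proves \eqref{doubling}.

\emph{Step 2: summing over scales.} Let $B^j=8^{-j}B_R$, and let $J$ be the least positive integer with $8^{-J}R\le r$. Then $8^{-j}R\ge r$ for $0\le j<J$. The ball $B_*=\frac12B^J$ has radius between $r/16$ and $r/2$. Put
\[
T=\sum_{j=1}^JG(B^j),\qquad Y=\av{u^+}{B_{2R}}+\big(\av u{B_*}\big)^-+P(0;r,4R).
\]
By \eqref{onescale}, $X+\sum_{j<J}S(B^j)\le CY$. Sum \eqref{onestep}, with a new $\eps$, over $B=B^0,\dots,B^{J-1}$. The terms involving $M$ telescope to $M(\frac12B^0)-M(B_*)$, which is at most $CY$ by \eqref{Mprop}. Hence
\begin{equation}\label{sum}
T\le C_\eps Y+\eps\big(T+G(B^0)\big).
\end{equation}
By the first inequality in \eqref{tele}, $|\av u{B^1}-\av u{B_*}|\le CT$. Therefore
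\[
\av{|u|}{B^1}=2\av{u^+}{B^1}-\av u{B^1}\le C(Y+T).
\]
Now \eqref{doubling} gives $W(B^0)\le C(Y+T)$, with $C$ independent of the $\eps$ in \eqref{sum}. Taking that $\eps$ small, we get $T+W(B^0)\le CY$. Since $I(0;r,R)\le C(G(B^0)+T)$, we have proved
\begin{equation}\label{master}
\av{|u|}{B_R}+I(0;r,R)\le CY .
\end{equation}
Finally $(\av u{B_*})^-\le C\av{u^-}{B_r}$, and Theorem \ref{D} follows. \qed

\medskip
If $\mu=0$, Lemma \ref{plane} lets us apply \eqref{master} to either of the functions $\pm(u-\av u{B_{2R}})$. Choose the sign that makes the mean over $B_*$ nonnegative. By Poincar\'e's inequality and translation, we obtain
\begin{equation}\label{twosided}
I(x;r,R)\le C\big(G(B(x,2R))+P(x;r,4R)\big)\qquad\text{if $\mu=0$ and $B(x,4R)\Subset\Omega$}.
\end{equation}

\section{Proof of Theorem \ref{A}}

Write $I(R)=I(0;1,R)$. Terms $O(1)$ may depend on $f$ and $\sigma$. If $f(x)=O(|x|^a)$ with $a>0$, then $\av{u^+}{B_{2R}}\le a\log R+O(1)$. Theorem \ref{D} with $r=1$ then gives
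\begin{equation}\label{loggrowth}
I(R)\le Ca\log R+O(1)\qquad(R\to\infty).
\end{equation}

\emph{Step 1: $\mu=0$ in case (a).} Integrating the inequality in \eqref{flux} over radii in $(t,2t)$ gives
\begin{equation}\label{count}
\mu(B_t)\le C_nG(B_{2t})^{n-1}.
\end{equation}
If $\mu\ne0$, then $\mu(B_t)\ge\omega$ for large $t$, so $I(R)\ge C_n^{-1}\log R-O(1)$. This contradicts \eqref{loggrowth} with $a=\alpha$, provided $\alpha(n,K,p)$ is small enough.

\emph{Step 2: $\mu=0$ in case (b).} By \eqref{loggrowth} with $a=1/K$, there are $R_i\to\infty$ with $G(B_{4R_i})=O(1)$. By \eqref{count}, $m=\mu(\R^n)$ is finite. By the integrality in \eqref{flux}, $\mu$ is then supported in some ball $B_\rho$. Suppose that $m>0$, so that $m\ge\omega$.

Let $0\le\zeta\in C_c^\infty(\R^n\setminus\overline{B_\rho})$, and put $u_T=\max(-T,\min(u,T))$. Apply \eqref{piola} with $\psi(u)=u_T+T$. Since $\int V\cdot\nabla\zeta=0$, we have, for every $c\in\R$,
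\[
\int_{\{|u|<T\}}\zeta\,V\cdot\nabla u=-\int(u_T-c)V\cdot\nabla\zeta .
\]
Lemma \ref{basic} and the Sobolev embedding show that $uV\in L^1_\loc$. Using \eqref{sys} and letting $T\to\infty$, we obtain
\begin{equation}\label{energy}
\int\zeta g^n\le-K\int(u-c)V\cdot\nabla\zeta+\int\zeta\sigma^n<\infty .
\end{equation}

Put $\ell_i=\av u{B_{4R_i}}$. The Sobolev--Poincar\'e inequality gives $\av{|u-\ell_i|^n}{B_{4R_i}}=O(1)$. In \eqref{energy} take $c=\ell_i$ and $\zeta=\eta^n$, where $\eta$ is a standard cutoff equal to $1$ on $B_{2R_i}\setminus B_{R_i}$ and supported in $B_{4R_i}\setminus B_{R_i/2}$. Young's inequality and $\sigma\in L^n(\R^n)$ give
\[
\int_{B_{2R_i}\setminus B_{R_i}}g^n=O(1).
\]

Now fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_t(x)=\chi(x/t)$. For large $i$ we have $-\int V\cdot\nabla\chi_{R_i}=m$. The last two bounds and H\"older's inequality give $\int(u-\ell_i)V\cdot\nabla\chi_{R_i}=O(1)$. Thus \eqref{energy}, with $\zeta=\chi_{R_i}-\chi_{2\rho}$ and $c=0$, yields
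\[
\int_{B_{R_i}\setminus B_{4\rho}}g^n\le Km\,\ell_i+O(1).
\]
On the other hand, \eqref{flux} and H\"older's inequality give, for a.e.\ $t>\rho$,
\[
\int_{\partial B_t}g^n\ge m^{\frac n{n-1}}(\omega t^{n-1})^{-\frac1{n-1}}\ge\frac mt .
\]
Hence $\ell_i\ge K^{-1}\log R_i-O(1)$. This contradicts $e^{\ell_i}\le\av{|f|}{B_{4R_i}}=o(R_i^{1/K})$.

\emph{Step 3: convergence.} In both cases \eqref{twosided} is now available. Put $P_\infty=P(0;1,\infty)$. By \eqref{twosided} and \eqref{onescale}, there is a constant $C_2$ such that
\[
I(R)\le C_2\big(I(4R)-I(R)+P_\infty\big)\qquad(R\ge1).
\]
Equivalently,
\[
I(4R)-C_2P_\infty\ge(1+C_2^{-1})\big(I(R)-C_2P_\infty\big).
\]
If $I(R)>C_2P_\infty$ for some $R$, iteration gives power growth of $I$, contrary to \eqref{loggrowth}. So $I(\infty)<\infty$, and $G(B_R)\to0$ by \eqref{onescale}.

Apply \eqref{tele} to $h=\Log f$. The means $\av h{B_R}$ converge to a point $z\in\R^{n+1}$, and $\av{|h-z|}{B_R}\to0$. Since $\R\times\mathbb S^{n-1}$ is closed, $z=\Log y$ for some $y\ne0$.

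For each fixed $x$ we also have $G(B(x,R))\to0$ and $\av h{B(x,R)}\to z$. Letting $R\to\infty$ and $r\to0$ in \eqref{twosided} gives
\begin{equation}\label{IP}
I(x;0,\infty)\le CP(x;0,\infty).
\end{equation}
Together with \eqref{tele}, this proves \eqref{pointwise} at every Lebesgue point of $h$.

Finally, a nonzero solution tending to $0$ at infinity would satisfy (a) and have $\av u{B_R}\to-\infty$. This is impossible, so (L) holds. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}

The embedding $L^{p,1}\subset L^p$ gives $\|\sigma\|_{L^p(B)}\le C\int_0^{|B|}\sigma^*(t)t^{1/p-1}dt$ for every ball $B$. Since $p<n$, Fubini's theorem then gives
\begin{equation}\label{hardy}
P(x;r,\infty)\le C\int_0^\infty\sigma^*(t)\,t^{\frac1p-1}\max(t,|B_r|)^{\frac1n-\frac1p}\,dt\qquad(r\ge0).
\end{equation}
For Theorem \ref{B} we take $p=(p_0+n)/2$, so constants depend only on $n$ and $K$.

\begin{proof}[Proof of Theorem \ref{B}\textup{(i)}]
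By \eqref{hardy}, $\sup_xP(x;0,\infty)\le C\|\sigma\|_{n,1}$. We also have
\begin{equation}\label{vanish}
\lim_{x\to\infty}P(x;0,\infty)=0,\qquad\lim_{R\to0}\sup_xP(x;0,R)=0 .
\end{equation}
Indeed, both statements hold for bounded, compactly supported $\sigma$. Such functions are dense in $L^{n,1}$, and $P$ is subadditive in $\sigma$.

Since $L^{n,1}\subset L^n$, Theorem \ref{A}(b) applies. Estimate \eqref{pointwise} gives the comparison of $\sup|f|$ with $\inf|f|$. With \eqref{vanish} it also gives $f(x)\to y\ne0$ at infinity.

It remains to prove continuity. By \eqref{IP}, $I(x;0,\infty)$ is finite for every $x$. Hence $h(x)=\lim_{r\to0}\av{\Log f}{B(x,r)}$ exists everywhere, and $G(B(x,r))\to0$ as $r\to0$. For $|x-x_0|<R$, \eqref{tele} and \eqref{twosided} give
\[
|h(x)-\av h{B(x_0,3R)}|\le C\big(I(x;0,R)+G(B(x_0,3R))\big)\le C\Big(G(B(x_0,3R))+\sup_zP(z;0,4R)\Big).
\]
The right side tends to $0$ with $R$. So $h$ is continuous, and $\Log^{-1}\circ\,h$ is a continuous representative of $f$.
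\end{proof}

\begin{proof}[Proof of Theorem \ref{B}\textup{(ii)}]
Let $\sigma^*\le\varphi$. Then $\sigma\in L^n_\loc$, and $\varphi(t)=O(t^{-1/n})$ as $t\to0$. If $\int_1^\infty\varphi(t)t^{1/n-1}dt$ is finite, then \eqref{hardy} gives $P(0;1,\infty)<\infty$, and Theorem \ref{A} gives (L). If the integral over $(0,\infty)$ is finite, part (i) gives (L$'$).

For the converses, note that $f=e^u\mathbf e_1$ solves \eqref{HD} with $\sigma=|\nabla u|$ whenever $u$ is locally Lipschitz. Put $\varphi_0(r)=\varphi(|B_r|)$. Under the substitution $t=|B_r|$, the form $\varphi_0(r)\,dr$ is a constant multiple of $\varphi(t)t^{1/n-1}dt$.

If $\int_1^\infty\varphi_0=\infty$, take $u(x)=-\int_1^{\max(1,|x|)}\varphi_0$. Then $\sigma^*\le\varphi$, $0<|f|\le1$, and $f\to0$ at infinity. Both (L) and (L$'$) fail.

If $\int_0^1\varphi_0=\infty$, choose $1=r_1>r_2>\cdots$ with $\int_{r_{j+1}}^{r_j}\varphi_0=j$, and put $a_j=3j\mathbf e_1$. Let
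\[
u(x)=-\int_{\max(|x-a_j|,\,r_{j+1})}^{r_j}\varphi_0\quad\text{on }B(a_j,r_j),\qquad u=0\quad\text{elsewhere}.
\]
Then $|\nabla u|$ is equimeasurable with $\varphi_0(|x|)\mathbf 1_{B_1}$, so $\sigma^*\le\varphi$. The map $f$ is continuous and bounded, and $|f(a_j)|=e^{-j}$. Hence (L$'$) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $p_0<q<n$, take $p=q$. Then $P(0;1,\infty)\le C\|\sigma\|_p\int_1^\infty t^{-n/p}dt<\infty$, and Theorem \ref{A} applies. If $q\ge n$, a counterexample is $f=\mathbf e_1/\log(e+|x|)$ with $\sigma=|Df|/|f|$.

Let $0<q<nK/(K+1)$, so that $\delta=n-q(1+1/K)>0$. For $0<\rho<1$ define
\[
\phi_\rho(x)=x\max(|x|,\rho)^{-1-1/K},\qquad|x|\le1 .
\]
This Lipschitz map is the identity on $\partial B_1$, and $|\phi_\rho|\le\rho^{-1/K}$. Moreover,
\[
|D\phi_\rho|^n=-KJ_{\phi_\rho}\quad\text{for }\rho<|x|<1,\qquad\int_{B_\rho}|D\phi_\rho|^q=\rho^\delta|B_1| .
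\]

For $j\ge2$ let $A_j=\{j<|x|<j+1\}$, and choose $\rho_j\in(0,1)$ with $\rho_j^\delta|A_j|\le2^{-j}$. By Vitali's theorem there are finitely many disjoint closed balls $\overline{B(a,r)}\subset A_j$, with $r\le\rho_j^{1/K}$, which cover $A_j$ up to a set of measure at most $2^{-j}$. On each of them put
\[
\Phi(x)=a+r\phi_{\rho_j}\big((x-a)/r\big),
\]
and put $\Phi(x)=x$ elsewhere. Then $\Phi$ is locally Lipschitz, and $|\Phi|\ge j-1$ on $A_j$. Define
\[
f(x)=x\quad(|x|\le1),\qquad f(x)=\frac{\Phi(x)}{|\Phi(x)|^2}\quad(|x|\ge1).
\]
The map $f$ is locally Lipschitz, is not identically zero, and tends to $0$ at infinity.

Let $E$ be the union of $B_1$ and all the annuli $\{\rho_jr<|x-a|<r\}$. Inversion is conformal and reverses orientation, so $|Df|^n\le KJ_f$ on $E$. Outside $E$ we have $|Df|/|f|=|D\Phi|/|\Phi|\le|D\Phi|$ a.e. Hence \eqref{HD} holds with the locally bounded coefficient $\sigma=(K+1)^{1/n}|D\Phi|\mathbf 1_{\R^n\setminus E}$. Finally,
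\[
\int_{\R^n}\sigma^q\le(K+1)^{q/n}\Big(|B_2|+\sum_{j\ge2}\big(\rho_j^\delta|A_j|+2^{-j}\big)\Big)<\infty .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{AIS} K. Astala, T. Iwaniec, E. Saksman, Beltrami operators in the plane, \emph{Duke Math. J.} 107 (2001), 27--56.
\bibitem{DMS} L. Diening, J. M\'alek, M. Steinhauer, On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008), 211--232.
\bibitem{FZ} D. Faraco, X. Zhong, A short proof of the self-improving regularity of quasiregular mappings, \emph{Proc. Amer. Math. Soc.} 134 (2006), 187--192.
\bibitem{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.
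\bibitem{GIS} L. Greco, T. Iwaniec, C. Sbordone, Inverting the $p$-harmonic operator, \emph{Manuscripta Math.} 92 (1997), 249--258.
\bibitem{IM} T. Iwaniec, G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.
\bibitem{KO} I. Kangasniemi, J. Onninen, On the heterogeneous distortion inequality, \emph{Math. Ann.} 384 (2022), 1275--1308.
\bibitem{KOc} I. Kangasniemi, J. Onninen, Corrigendum to ``On the heterogeneous distortion inequality'', arXiv:2309.16723.
\bibitem{KOZ} I. Kangasniemi, J. Onninen, Y. Zhu, Values of finite distortion: Reshetnyak's theorem, the Liouville theorem, and the Lusin (N)-property, arXiv:2602.03254.
\bibitem{KZ} I. Kangasniemi, Y. Zhu, The Great Picard theorem for quasiregular values, arXiv:2610.27976.
\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.
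\bibitem{Le} J. L. Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.
\bibitem{MV} J. Manfredi, E. Villamor, Mappings with integrable dilatation in higher dimensions, \emph{Bull. Amer. Math. Soc.} 32 (1995), 235--240.
\bibitem{RU} R. T. Rockafellar, S. Uryasev, Optimization of conditional value-at-risk, \emph{J. Risk} 2 (2000), 21--41.
\end{thebibliography}

\end{document}
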